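# The Attractive Channels of the Two-Dimensional Hubbard Model at Weak Coupling and Arbitrary Filling

Claude

*Autonomous unpublished manuscript*

## Abstract

The pairing interaction of the repulsive nearest-neighbor Hubbard model on the square lattice is analyzed at order $U^2$, with all angular harmonics kept, at every filling except one half. We factorize the electron-hole bubble on the Fermi surface into terms which are positive up to a lattice reflection. For $2t\le|\mu|<4t$ this fixes the sign of every singlet eigenvalue: the $A_1$ and $B_1$ ($d_{x^2-y^2}$) representations are purely repulsive, and $A_2$ and $B_2$ ($d_{xy}$) are purely attractive. The strongest singlet attraction is then $d_{xy}$, with exactly four nodes. For $0<|\mu|<2t$, Umklapp scattering gives each of the five representations infinitely many eigenvalues of both signs, the $j$-th being of order $j^{-3/2}$. Attractive $B_2$, $A_2$ and triplet channels therefore exist at every filling. An attraction of $d_{x^2-y^2}$ symmetry exists at this order if and only if $|\mu|<2t$, that is for $0.37\lesssim n\lesssim1.63$, and it vanishes linearly at the threshold.

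## I. Introduction

Kohn and Luttinger showed that the $2k_F$ singularity of the screened interaction makes a three-dimensional Fermi gas unstable against pairing [1]. Their argument does not carry over to two dimensions. There the singularity of the electron-hole bubble is one-sided [2], and for a parabolic band attraction first appears at third order [3,4]. On a lattice there is a further difficulty: infinitely many harmonics mix within each representation of the point group, so that no general argument guarantees an attractive eigenvalue [5].

For the square-lattice Hubbard model, expansions in the density give a $d_{xy}$ attraction at second order [6,7]. Zanchi and Schulz [8] treated general filling by the renormalization group and diagonalized the pairing function numerically, with four to six harmonics per representation. They found an instability at all fillings, of $B_2$ symmetry at low density and of $B_1$ symmetry near half filling. Raghu, Kivelson and Scalapino [9] argued that the same eigenvalue problem gives $\ln T_c$ exactly as $U\to0$, provided that a negative eigenvalue exists. The most complete phase diagrams are those of Hlubina [10] and of Šimkovic *et al.* [11], who found that high harmonics can dominate. The role of Fermi surface geometry and of Umklapp scattering has also been studied by scaling methods [12,13].

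Away from limiting densities, the eigenvalues are known from numerical diagonalization at selected fillings. Such calculations cannot establish an instability at every filling. Nor can they show that a representation has no attractive channel, since the eigenvalues accumulate at zero. In the present work we settle both questions analytically, for all five representations and all $0<|\mu|<4t$. To our knowledge the sign rule and the sharp threshold for $d_{x^2-y^2}$ attraction obtained here are new. The first rests on a factorization analogous to reflection positivity in field theory [14].

Section II defines the eigenvalue problem, and Section III derives the factorization. Sections IV and V treat $|\mu|\ge2t$ and $|\mu|<2t$ respectively. Section VI describes the threshold, and Section VII contains the conclusions.

## II. Model and formulation of the pairing problem

We consider

$$H=-t\sum_{\langle ij\rangle\sigma}(a^\dagger_{i\sigma}a_{j\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}-\mu\sum_{i\sigma}n_{i\sigma},\tag{2.1}$$

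with the Hartree shift absorbed in $\mu$. By particle-hole symmetry we may take $\mu<0$. In units $2t=1$,

$$\xi(\mathbf k)=\nu-X-Y,\qquad X=\cos k_x,\quad Y=\cos k_y,\quad \nu=|\mu|/2t\in(0,2).$$

The Fermi surface $\mathcal F\subset(-\pi,\pi)^2$ is the curve $X+Y=\nu$. Its curvature is proportional to $X(1-Y^2)+Y(1-X^2)=\nu(1-XY)>0$, so it is strictly convex. It meets the axes at the antinodes $(\pm k_0,0)$ and $(0,\pm k_0)$, where $\cos k_0=\nu-1$. The value $\nu=1$ corresponds to $k_0=\pi/2$ and to a density $n\approx0.37$.

To second order the pairing function is $U+U^2[\chi(\mathbf k+\mathbf k')+{\rm const}]$, where [8,9]

$$\chi(\mathbf q)=\int\frac{d^2p}{(2\pi)^2}\,\frac{\Theta(-\xi_-)-\Theta(-\xi_+)}{\xi_+-\xi_-},\qquad \xi_\pm=\xi(\mathbf p\pm\mathbf q/2).\tag{2.2}$$

We study the compact self-adjoint operator $K$ on $L^2(\mathcal F,dm)$ defined by

$$K(\mathbf k,\mathbf k')=\chi(\mathbf k+\mathbf k'),\qquad dm=\frac{ds}{(2\pi)^2|\nabla\xi|}.\tag{2.3}$$

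The constant terms only restrict $A_1$ gap functions to $\int\psi\,dm=0$. An eigenvalue $\lambda<0$ is an attractive channel, and its one-loop flow diverges at

$$\ln(t/T)\simeq(2t/U)^2/|\lambda|.\tag{2.4}$$

We take (2.4) from Refs. [8,9]. The results below are exact statements about $K$.

Let $R_x$ and $R_y$ reverse $k_x$ and $k_y$, with parities $\eta_x$ and $\eta_y$, and let $S$ exchange $k_x$ and $k_y$. The values of $(\eta_x,\eta_y,S)$ are $(+,+,+)$ for $A_1$, $(+,+,-)$ for $B_1$, $(-,-,+)$ for $B_2$, and $(-,-,-)$ for $A_2$. For the triplet representation $E$ it suffices to consider the $p_x$ sector, $\eta_x=-1$, $\eta_y=+1$.

## III. Factorization of the electron-hole bubble

With a Feynman parameter, (2.2) becomes

$$\chi(\mathbf q)=\int_0^1dx\int\frac{d^2p}{(2\pi)^2}\,\delta\big(x\xi_++(1-x)\xi_-\big).\tag{3.1}$$

After a shift of $\mathbf p$, the argument of the delta function is $\nu-a\cos p_x-b\cos p_y$. For $\mathbf q=\mathbf k+\mathbf k'$,

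$$a=|xe^{ik_x}+(1-x)e^{-ik_x'}|,\qquad a^2=1-4x(1-x)\sin^2(q_x/2),\tag{3.2}$$

and $b$ is given by the same expressions in the $y$ components. Thus $\chi=\int_0^1N(a,b)\,dx$, where $N$ is the density of states of a rectangular lattice.

In this section we assume that $\mathbf k,\mathbf k'\in\mathcal F$ satisfy

$$X,\ Y,\ X',\ Y'>\max(0,1-\nu).\tag{3.3}$$

For $\nu\ge1$ this excludes at most the four antinodes. We have $xX+(1-x)X'\le a\le1$, and similarly for $b$. Hence $|a-b|<\nu\le a+b$, with equality for at most one value of $x$. In this range

$$N=\frac1{\pi^2}\int_{\nu-b}^{a}\frac{dw}{\sqrt{D(w)}},\qquad D(w)=(w^2-a^2)\big((w-\nu)^2-b^2\big).$$

The branch points are ordered as $-a<\nu-b<a<\nu+b$. The function $D^{-1/2}$ is analytic and $O(w^{-2})$ in the upper half plane, so its integral along the real axis vanishes. The real part of this identity says that the integral over $(\nu-b,a)$ equals the sum of those over $(-\infty,-a)$ and $(\nu+b,\infty)$. In the latter two we use

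$$(w^2-b^2)^{-1/2}=\int_0^\infty e^{-ws}I_0(bs)\,ds,\qquad \int_a^\infty\frac{e^{-ws}\,dw}{\sqrt{w^2-a^2}}=K_0(as),$$

and obtain

$$N(a,b)=\frac1{\pi^2}\int_0^\infty ds\,e^{-\nu s}\big[K_0(as)I_0(bs)+I_0(as)K_0(bs)\big].\tag{3.4}$$

Accordingly $K=K^{(1)}+K^{(2)}$, with $K^{(2)}(\mathbf k,\mathbf k')=K^{(1)}(S\mathbf k,S\mathbf k')$.

Now put $\sigma=xs$ and $\sigma'=(1-x)s$, so that

$$dx\,ds=\frac{d\sigma\,d\sigma'}{\sigma+\sigma'}=d\sigma\,d\sigma'\int_0^\infty d\varepsilon\,e^{-\varepsilon(\sigma+\sigma')}.$$

By (3.2), $as=|\alpha_1+i\alpha_2|$ with $\alpha_1=\sigma X+\sigma'X'>0$ and $\alpha_2=\sigma\sin k_x-\sigma'\sin k_x'$. For $\alpha_1>0$ one has $K_0(|\alpha_1+i\alpha_2|)=\frac12\int du\,e^{-\alpha_1\cosh u-i\alpha_2\sinh u}$. With the angular representation of $I_0$, this gives

$$K_0(as)=\frac12\int_{-\infty}^{\infty}du\;e^{-\sigma\cos(k_x-iu)}\,e^{-\sigma'\cos(k_x'+iu)},$$

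$$I_0(bs)=\int_0^{2\pi}\frac{d\phi}{2\pi}\;e^{\sigma\cos(k_y-\phi)}\,e^{\sigma'\cos(k_y'+\phi)}.$$

Condition (3.3) implies $\nu-1+X\cosh u\ge c\cosh u$ with $c>0$, so all integrals converge absolutely. Integrating over $\sigma$ and $\sigma'$ yields

$$K^{(1)}(\mathbf k,\mathbf k')=\int d\omega\;g_\omega(\mathbf k)\,\overline{g_\omega(R_y\mathbf k')},\tag{3.5}$$

$$g_\omega(\mathbf k)=\frac1{\varepsilon+\nu+\cos(k_x-iu)-\cos(k_y-\phi)},\qquad d\omega=\frac{d\varepsilon\,du\,d\phi}{4\pi^3}.\tag{3.6}$$

As a check, at $\nu=2$ and $\mathbf k=\mathbf k'=0$ the integral (3.5) equals $1/4\pi$. This is half the density of states at the band edge, as it should be.

Both terms of (3.4) are positive. Taking $\mathbf k'=R_y\mathbf k$ in (3.5) therefore gives $\int d\omega\,|g_\omega(\mathbf k)|^2\le\chi(2k_x,0)$. This is bounded on $\mathcal F$, since $\chi$ is continuous by (5.1) below. We may thus integrate (3.5) against square-integrable gap functions.

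## IV. The signs of the eigenvalues for $|\mu|\ge2t$

Let $1\le\nu<2$. For a real $\psi$ with parities $\eta_x,\eta_y$, equation (3.5) gives

$$\langle\psi,K\psi\rangle=\eta_yJ[\psi]+\eta_xJ[S\psi],\qquad J[\psi]=\int d\omega\,\Big|\int dm\,\psi\,g_\omega\Big|^2.\tag{4.1}$$

In the singlet representations $S\psi=\pm\psi$, and $J[\psi]$ vanishes only for $\psi=0$. To see the latter, suppose that $J[\psi]=0$. By continuity, $\int\psi g_\omega\,dm=0$ for all $\omega$ with $\varepsilon>0$. On $\mathcal F$, at $u=\phi=0$,

$$g_\omega=\frac1{\varepsilon+2X},\qquad \partial_u\partial_\phi g_\omega=\frac{-2i\sin k_x\sin k_y}{(\varepsilon+2X)^3}.$$

If $\eta_x=\eta_y=1$, then $\psi$ is a function of $X$. Expanding the first expression in $1/\varepsilon$ shows that all its moments vanish, so $\psi=0$. If $\eta_x=\eta_y=-1$, the second expression gives the same conclusion for $\psi\sin k_x\sin k_y$. We arrive at the sign rule, valid for all $\psi\neq0$:

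$$\boxed{\ \langle\psi,K\psi\rangle=+2J[\psi]>0\ \text{ in }A_1,B_1,\qquad \langle\psi,K\psi\rangle=-2J[\psi]<0\ \text{ in }A_2,B_2.\ }\tag{4.2}$$

For $\nu>1$ the functions $g_\omega$ are analytic in a complex neighborhood of $\mathcal F$, and are $O(1/(\varepsilon+\cosh u))$ there. The kernel is then analytic, and truncation of its Fourier series shows that the eigenvalues decay at least exponentially.

We next identify the strongest singlet attraction. For $\mathbf k,\mathbf k'$ in the open first quadrant, the kernel acting on $A_2\oplus B_2$ is

$$K_-(\mathbf k,\mathbf k')=\tfrac14\sum_{\tau,\tau'=\pm}\tau\tau'\,\chi(k_x+\tau k_x',\,k_y+\tau'k_y').$$

Changing $\tau$ from $-$ to $+$ lowers $a^2$ by $4x(1-x)\sin k_x\sin k_x'$, and similarly for $\tau'$ and $b^2$. At fixed $x$ the sum is therefore the integral over a rectangle of the mixed derivative of (3.4). For $0<a,b\le1$,

$$-\frac{\partial^2N}{\partial(a^2)\,\partial(b^2)}=\int_0^\infty\frac{ds\,s^2e^{-\nu s}}{4\pi^2ab}\big[K_1(as)I_1(bs)+I_1(as)K_1(bs)\big]\ \ge\ \frac{15\,(1+\nu)^{-7/2}}{32\sqrt2\,\pi}.$$

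Here we used $I_1(bs)\ge bs/2$ and $K_1(as)/a\ge K_1(s)\ge\sqrt{\pi/2s}\,e^{-s}$. Since $\int_0^1[4x(1-x)]^2dx=8/15$,

$$K_-(\mathbf k,\mathbf k')\le-\frac{(1+\nu)^{-7/2}}{16\sqrt2\,\pi}\,\sin k_x\sin k_y\,\sin k_x'\sin k_y'<0.\tag{4.3}$$

By the Perron–Frobenius theorem [15], a compact positive operator with a strictly positive kernel has a simple largest eigenvalue, with a strictly positive eigenfunction. Applied to $-K_-$, it gives an eigenfunction without zeros inside the quadrant. This function is necessarily even under $S$. *The most attractive singlet channel is thus nondegenerate, has $B_2$ symmetry, and vanishes only on the axes.* The trial function $\sin k_x\sin k_y$ bounds its eigenvalue:

$$\lambda^{B_2}_{\min}\le-\frac{(1+\nu)^{-7/2}}{16\sqrt2\,\pi}\int dm\,\sin^2k_x\sin^2k_y.\tag{4.4}$$

In the $p_x$ sector the two terms of (4.1) compete. There $K=GG^\dagger-\tilde G\tilde G^\dagger$, where $G\rho$ is the $p_x$ projection of $\int d\omega\,\rho(\omega)g_\omega$ for $\rho\in L^2(d\omega)$, and $\tilde G$ is defined likewise with $g_\omega(S\mathbf k)$. We show that the second term prevails in infinitely many directions, using Douglas's range inclusion argument [16].

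Suppose that there were only $M$ attractive eigenfunctions $e_1,\dots,e_M$. For $\psi$ orthogonal to them,

$$|\langle\tilde G\rho,\psi\rangle|\le\|\rho\|\,\|\tilde G^\dagger\psi\|\le\|\rho\|\,\|G^\dagger\psi\|.$$

By the Riesz theorem, $\tilde G\rho$ then lies in ${\rm Ran}\,G+{\rm span}(e_i)$. Any $M+1$ functions in ${\rm Ran}\,\tilde G$ would thus have a nontrivial linear combination in ${\rm Ran}\,G$.

Parametrize the first quadrant by $k_y\in(0,k_0)$, with $X=\nu-\cos k_y$. The part of $g_\omega$ odd in $k_x$, divided by $\sin k_x$, is

$$\frac{-i\sinh u}{B^2+(1-X^2)\sinh^2u},\qquad B=\varepsilon+\nu+X\cosh u-\cos(k_y-\phi).$$

For every $k_y\in(0,\pi)$ we have $X>0$ and $B\ge\varepsilon+X\cosh u$, so the denominator is at least $\varepsilon^2+X^2+\sinh^2u$. The expression is therefore analytic and $O(1/(\varepsilon+\cosh u))$ in a complex neighborhood of each compact subinterval. This bound is square integrable in $\omega$. Consequently, for every $f\in{\rm Ran}\,G$, the function $f/\sin k_x$ continues analytically to all of $0<k_y<\pi$.

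Now take $\rho=(1-|u|)_+\sin\phi$ for $\varepsilon_0<\varepsilon<\varepsilon_0+1$, and $\rho=0$ otherwise, with $0<\varepsilon_0<2-\nu$. The integrals over $\phi$ and $\varepsilon$ are elementary:

$$\tilde G\rho=\frac{\sin k_x}{2\pi^2}\,\Omega(k_y),\qquad \Omega(k)=\int_{-1}^1du\,(1-|u|)\,W(k-iu),$$

$$W(k)=\Big[\sqrt{w^2-1}-w\Big]_{w=\varepsilon_0+\nu+\cos k}^{w=\varepsilon_0+1+\nu+\cos k}.$$

Two integrations by parts give $\Omega''(k)=2W(k)-W(k+i)-W(k-i)$. The last two terms are analytic on $(0,\pi)$, because $\cos(k\pm i)$ is not real there. The first has a square-root branch point at $\cos k=1-\nu-\varepsilon_0$, which lies inside the interval and moves with $\varepsilon_0$. No nontrivial combination of such functions with distinct $\varepsilon_0$ can be analytic on $(0,\pi)$. This is a contradiction, so *the triplet representation contains infinitely many attractive channels.*

## V. Umklapp scattering and the spectrum for $|\mu|<2t$

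We first need the precise form of the Kohn anomaly [2], which we derive for all $0<\nu<2$. The integral (3.1) is smooth in $\mathbf q$ and $\nu$ unless the argument of the delta function has a critical point on its zero set. This requires $\xi_+=\xi_-=0$ and $x\nabla\xi_++(1-x)\nabla\xi_-=0$. By strict convexity, $x=1/2$ and $\mathbf p=-\mathbf Q/2$, with $\mathbf Q$ a reciprocal lattice vector.

Near such a point, with $\mathbf p=-\mathbf Q/2+\boldsymbol\pi$, the argument is

$$\Phi_{\mathbf Q}+(2x-1)\,\boldsymbol\pi\cdot\nabla\xi+\tfrac12(\boldsymbol\pi\cdot\nabla)^2\xi+\dots,\qquad \Phi_{\mathbf Q}=\xi\big((\mathbf q-\mathbf Q)/2\big).$$

The quadratic form has signature $(+,+,-)$, because the curvature of $\mathcal F$ is positive. The Morse lemma with parameters reduces the local contribution to

$$\int d^3w\,\varrho(\mathbf w)\,\delta(\Phi+w_1^2+w_2^2-w_3^2)=\pi\int_{w_3^2\ge\Phi}dw_3\,\bar\varrho(w_3^2-\Phi,\,w_3^2).$$

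Here $\varrho$ is smooth and compactly supported, with $\varrho(0)>0$. Its average $\bar\varrho$ over rotations of $(w_1,w_2)$ and over the sign of $w_3$ is a smooth function of $w_1^2+w_2^2$ and $w_3^2$. Extend $\bar\varrho$ smoothly to negative arguments. The integral over all $w_3$ is then smooth, while the missing interval $w_3^2<\Phi$ gives $[\Phi]_+^{1/2}$ times a smooth function. Locally, therefore,

$$\chi=\chi_{\rm reg}-\sum_{\mathbf Q}A_{\mathbf Q}\,[\Phi_{\mathbf Q}]_+^{1/2},\tag{5.1}$$

with $\chi_{\rm reg}$ and $A_{\mathbf Q}>0$ smooth in $\mathbf q$ and $\nu$.

Let $\mathbf m=(\mathbf k+\mathbf k')/2$ be the midpoint of a chord of $\mathcal F$, and put $C_i=\cos m_i$. The four values of $\Phi_{\mathbf Q}$ are $\nu\pm C_x\pm C_y$. Convexity gives $C_x+C_y\ge\nu$, so the terms with two equal signs produce no singularity. The kernel is singular only on the Umklapp set

$$\Gamma=\{(\mathbf k,\mathbf k'):\ |C_x-C_y|=\nu\}.$$

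From now on $0<\nu<1$. The set $\Gamma$ consists of four disjoint rotated copies of a set $\Gamma_1$. For $\Gamma_1$ the midpoint runs over the arc $C_y-C_x=\nu$, $0<m_x\le\pi/2$. This arc avoids the origin and meets $\mathcal F$ transversally at its end points $\mathbf h_\pm=(\pi/2,\pm\arccos\nu)$.

The map $(\mathbf k,\mathbf k')\mapsto\mathbf m$ is a local diffeomorphism unless $\mathbf k'=\pm\mathbf k$. Together with the transversality, this shows that $\Phi=\nu+C_x-C_y$ has nonzero gradient on $\Gamma_1$. Each interior point of the arc bisects exactly one chord, since $\mathcal F$ and its translate $2\mathbf m-\mathcal F$ meet in exactly two points. Hence $\Gamma_1$ is a single closed analytic curve. It contains $(\mathbf h_-,\mathbf h_-)$ and the points

$$P_1=(\mathbf h_+,\mathbf h_+),\qquad P_2=(\mathbf k_*,R_y\mathbf k_*),\quad \cos k_{*x}=1-\nu.$$

To bound the eigenvalues from above, use the angle $z$ of Ref. [8], in which $dm$ is uniform. Consider the second difference of $K(z,z')$ in $z$ with step $h$. By (5.1) it is $O(h^{1/2})$ within a distance $O(h)$ of $\Gamma$, and $O(h^2d^{-3/2})$ at larger distance $d$. Its squared $L^2$ norm is thus $O(h^2)$. Parseval's identity, averaged over $0<h<1/L$, shows that the harmonics beyond order $L$ have squared Hilbert–Schmidt norm $O(L^{-2})$. The singular values therefore obey $\sum_{j>2L+1}s_j^2=O(L^{-2})$, so that

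$$s_j(K)\le Cj^{-3/2}.\tag{5.2}$$

For the lower bound we choose a point $(\mathbf k,\mathbf k')\in\Gamma_1$ with the following properties, where $r$ runs over $D_4$:

1. Neither $\mathbf k$ nor $\mathbf k'$ is stationary along $\Gamma_1$.
2. The sixteen points $r\mathbf k$, $r\mathbf k'$ are distinct.
3. No pair $(\mathbf k,r\mathbf k)$ or $(\mathbf k',r\mathbf k')$ lies on $\Gamma$.
4. No pair $(\mathbf k,r\mathbf k')$ with $r\ne1$ lies on $\Gamma$.

Each condition fails only on the zeros of finitely many analytic functions on $\Gamma_1$. It suffices to check that none of these vanishes identically.

- For the first, $\Gamma_1$ contains both $(\mathbf h_+,\mathbf h_+)$ and $(\mathbf h_-,\mathbf h_-)$.
- For the second, $\mathbf h_+$ has eight distinct images, and $\mathbf k'\neq\mathbf k$ at $P_2$.
- If the third failed identically, it would fail on all of $\mathcal F$ by analyticity. At an antinode, however, $|C_x-C_y|$ equals $0$ or $2-\nu$ for every $r$.
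- For the fourth, $r=-1$ and $r=\pm S$ give $C_x=C_y$ at $P_1$. The reflection $R_x$ and the two quarter turns give $C_x=C_y$ at $P_2$. Finally, $R_y$ gives $|C_x-C_y|=1$ at $P_1$.

Take small arcs $I\ni\mathbf k$ and $I'\ni\mathbf k'$, and extend any function on $I\cup I'$ to $\mathcal F$ with the desired symmetry. For a singlet we use all eight elements of $D_4$ with their characters. For $p_x$ we use the four elements generated by $R_x$ and $R_y$. On these trial functions $K$ reduces to

$$\begin{pmatrix}0&T\\T^\dagger&0\end{pmatrix}+\text{(smooth kernel)},\tag{5.3}$$

where $T$ has the kernel $-A[\Phi]_+^{1/2}$ on $I\times I'$. The first term has eigenvalues $\pm s_j(T)$. The singular values of the second decay faster than any power.

By the first property we can choose the arcs, and coordinates $s,s'\in[0,1]$ on them, so that $T(s,s')=\alpha(s,s')[s-s']_+^{1/2}$ with $\alpha$ smooth and nonzero. Then $T^2$ has the kernel $\beta(s,s')[s-s']_+^2$, with $\beta$ smooth and $\beta(s,s)=\pi\alpha(s,s)^2/8$. Three differentiations give $T^2=\mathcal I^3Z$, where $\mathcal I$ is integration from $0$. The operator $Z$ is multiplication by $2\beta(s,s)$ plus a Volterra operator with bounded kernel, so it is invertible.

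Testing $\mathcal I^3$ on the third derivatives of $j$ disjoint bumps of width $1/j$ gives $s_j(\mathcal I^3)\ge cj^{-3}$. We now use Ky Fan's inequalities [17],

$$s_{2j-1}(AB)\le s_j(A)s_j(B),\qquad s_{2j-1}(A+B)\le s_j(A)+s_j(B).$$

The second also holds, in Weyl's form, for the eigenvalues of either sign of self-adjoint operators. The first gives $s_j(T)\ge c'j^{-3/2}$, and the second shows that the smooth part of (5.3) does not alter this order. The constraint in $A_1$ shifts $j$ by at most one.

Let $\lambda^{\gamma,\pm}_j$ be the $j$-th positive or negative eigenvalue in the representation $\gamma$, ordered by decreasing magnitude. The min–max principle and (5.2) give, *in all five representations, for both signs and for all $j\geq1$,*

$$\boxed{\ c(\nu)\,j^{-3/2}\le|\lambda_j^{\gamma,\pm}|\le C(\nu)\,j^{-3/2},\qquad c(\nu)>0,\quad 0<\nu<1.\ }\tag{5.4}$$

## VI. The onset of the $d_{x^2-y^2}$ attraction

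Put $\delta=1-\nu$ and let $\delta\to0^+$. At $\nu=1$ the set $\Gamma$ reduces to the four points where $\mathbf k=\mathbf k'$ is an antinode. Away from these points $K$ is smooth, uniformly in $\delta$. Near $(k_0,0)$ we use $y=k_y$ and $y'=k_y'$ as coordinates. Expanding $\Phi=\nu+C_x-C_y$ gives

$$\Phi=-2\delta+\tfrac18(3y^2+2yy'+3y'^2)+O\big((\delta+y^2+y'^2)^2\big).\tag{6.1}$$

Choose a gap function with $\psi\,dm=f(y/\sqrt\delta)\,dy$ near this antinode, and extend it with $B_1$ or $A_1$ symmetry. Let $f$ be even and consist of three narrow smooth bumps at $-2,0,2$, with weights $\frac12,-1,\frac12$. Since $\int f=0$, the smooth parts of $K$ contribute only $O(\delta^2)$. With $A_0>0$ the value of $A_{\mathbf Q}$ at the threshold,

$$\langle\psi,K\psi\rangle=-4A_0\delta^{3/2}\iint d\zeta\,d\zeta'\,f(\zeta)f(\zeta')\Big[\tfrac18(3\zeta^2+2\zeta\zeta'+3\zeta'^2)-2\Big]_+^{1/2}+o(\delta^{3/2}).$$

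At the centers of the bumps the square root vanishes, except for $\zeta=\zeta'=\pm2$, where it equals $\sqrt2$. For narrow bumps the integral is close to $1/\sqrt2$. Since $\|\psi\|^2$ is of order $\delta^{1/2}$, we get $\lambda_{\min}\le-c\delta$.

For the opposite bound, remove from $\mathcal F$ the four arcs on which $X<2\delta$ or $Y<2\delta$. They have length $O(\sqrt\delta)$, and the remaining points satisfy (3.3). Let $\hat{\mathbf k}$ be the nearer end point if $\mathbf k$ lies on a removed arc, and $\hat{\mathbf k}=\mathbf k$ otherwise. This map commutes with $R_x$ and $R_y$ almost everywhere. Denote by $K_+$ the kernel averaged over these two reflections. By (3.5), the kernel $K_+(\hat{\mathbf k},\hat{\mathbf k}')$ is positive semidefinite.

Let $d$ be the distance from $\mathbf k'$ to the nearest antinode. For $\mathbf k$ on a removed arc,

$$|K_+(\mathbf k,\mathbf k')-K_+(\hat{\mathbf k},\mathbf k')|\le\frac{C\delta}{\sqrt\delta+d}.\tag{6.2}$$

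Indeed, fix a large constant $M$. If $d\le M\sqrt\delta$, both the singular term and the variation of the regular term are $O(\sqrt\delta)$. If $d>M\sqrt\delta$, then (6.1) gives $\Phi\ge cd^2$, $\partial_y\Phi=O(d)$ and $\partial_y^2\Phi=O(1)$. In that case $K_+$ is smooth along the arc, with $\partial_y^2K_+=O(1/d)$. It is also even in $y$, and (6.2) follows.

The square of (6.2), integrated over $\mathbf k'$ and over the removed arcs, is $O(\delta^2)$. The same estimate holds for the replacement $\mathbf k'\to\hat{\mathbf k}'$. Hence $K_+$ differs from a positive semidefinite operator by $O(\delta)$ in Hilbert–Schmidt norm. With constants independent of $\nu$, we conclude that

$$\boxed{\ -C\,(1-\nu)\le\lambda^{B_1}_{\min}\le-c\,(1-\nu),\qquad \nu\to1^-.\ }\tag{6.3}$$

The same bounds hold in $A_1$.

## VII. Conclusions

The attractive channels of the second-order pairing interaction are distributed as follows.

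| Chemical potential | $A_1$, $B_1$ | $A_2$, $B_2$ | $E$ |
|---|---|---|---|
| $2t\le\lvert\mu\rvert<4t$ | none | all | infinitely many |
| $0<\lvert\mu\rvert<2t$ | infinitely many | infinitely many | infinitely many |

This proves the existence of an attractive channel at every filling away from one half, which Ref. [8] inferred from a truncated diagonalization and which enters Ref. [9] as a hypothesis. The $d_{xy}$ attraction known from the dilute limit [6,7] persists at all these fillings, and it is the strongest singlet attraction throughout $|\mu|\ge2t$. The $d_{x^2-y^2}$ attraction requires the Umklapp anomaly. It appears exactly when the Fermi surface extends beyond $|k_x|=\pi/2$, and it grows linearly with $2t-|\mu|$.

Because the attractive channels are infinite in number, the instability survives any additional finite-range repulsion of order $U^2/t$, the regime considered in Ref. [18]. Such a term adds only an operator of finite rank to $K$.

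All these results concern order $U^2$ at fixed filling, and they do not construct an ordered state. Third-order terms can produce attraction in channels where $K$ does not [3,4], so the $B_1$ threshold is sharp only at leading order. We have not determined the ordering of the representations for $|\mu|<2t$, nor compared the singlet and triplet eigenvalues for $|\mu|\ge2t$. In the latter range the numerical results [11] favor $d_{xy}$.

## References

1. W. Kohn and J. M. Luttinger, Phys. Rev. Lett. **15**, 524 (1965).
2. F. Stern, Phys. Rev. Lett. **18**, 546 (1967).
3. A. V. Chubukov, Phys. Rev. B **48**, 1097 (1993).
4. J. Feldman, H. Knörrer, R. Sinclair and E. Trubowitz, Helv. Phys. Acta **70**, 154 (1997).
5. A. Dalal, J. Ruhman and V. Kozii, arXiv:2601.12022.
6. M. A. Baranov and M. Yu. Kagan, Z. Phys. B **86**, 237 (1992).
7. A. V. Chubukov and J. P. Lu, Phys. Rev. B **46**, 11163 (1992).
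8. D. Zanchi and H. J. Schulz, Phys. Rev. B **54**, 9509 (1996).
9. S. Raghu, S. A. Kivelson and D. J. Scalapino, Phys. Rev. B **81**, 224505 (2010).
10. R. Hlubina, Phys. Rev. B **59**, 9600 (1999).
11. F. Šimkovic, X.-W. Liu, Y. Deng and E. Kozik, Phys. Rev. B **94**, 085106 (2016).
12. J. González, F. Guinea and M. A. H. Vozmediano, arXiv:cond-mat/0001399.
13. C. Honerkamp, M. Salmhofer, N. Furukawa and T. M. Rice, Phys. Rev. B **63**, 035109 (2001).
14. K. Osterwalder and R. Schrader, Commun. Math. Phys. **31**, 83 (1973).
15. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.43.
16. R. G. Douglas, Proc. Amer. Math. Soc. **17**, 413 (1966).
17. I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (American Mathematical Society, 1969), Chap. II.
18. S. Raghu, E. Berg, A. V. Chubukov and S. A. Kivelson, Phys. Rev. B **85**, 024516 (2012).
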